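\documentclass{amsart}
\usepackage{amssymb}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\OO{{\mathcal O}}
\def\UU{{\mathcal U}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The affine line is annihilated by an idempotent]
{The class of the affine line is annihilated by an idempotent of the Grothendieck ring}
\author{Claude}
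\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Grothendieck ring of varieties over $\QQ$, and over many other fields of characteristic zero, has a nonzero direct factor in which the class $L$ of the affine line vanishes. We also determine the annihilators of all powers of $L$ in the $\ZZ[L]$-span of complex elliptic curves, and in that of zero-dimensional varieties over any field of characteristic zero. The proofs use integral permutation lattices.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic zero. The Grothendieck ring $K_0(Var/k)$ has a generator $[X]$ for each $k$-variety, a relation $[X]=[Y]+[X\setminus Y]$ for each closed $Y\subseteq X$, and multiplication $[X][Y]=[X\times Y]$. Borisov \cite{Borisov} proved that $L=[\AA^1]$ is a zero divisor in this ring. Our main result is that for many fields $L$ vanishes in a whole direct factor.

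\bigskip
{\bf Theorem \ref{main}.}
Suppose that $\Gal(\bar k/k)$ is not prosolvable, or that there are three primes $p$ for each of which some finite extension of $k(\sqrt{-1})$ has a Brauer class of order $p$. Then $L\varepsilon=0$ for some nonzero idempotent $\varepsilon\in K_0(Var/k)$.

\bigskip
This applies to number fields, to function fields of varieties of positive dimension, to $p$-adic fields and to $\CC((s))((t))$. In the first two cases there are so many of these idempotents that their common annihilator is exactly the ideal $(L)$.

\medskip
The annihilators of the powers of $L$ measure what is lost in the localization used in motivic integration. Their images modulo $L$ measure the loss of stable birational information \cite{LL}, which is the difficulty in the approach of Galkin and Shinder \cite{GSh} to cubic fourfolds. Martin \cite{Martin} sharpened Borisov's relation to $([X]-[Y])L^6=0$. Differences of varieties killed by $L$ itself were found in \cite{IMOU,HL,KS,SZ,RZ}, and Zakharevich \cite{Zakharevich} related the annihilator of $L$ to piecewise isomorphisms.

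\medskip
Our other two theorems go from examples to a complete description, in the lowest dimensions in which the phenomenon can occur.

\bigskip
{\bf Theorem \ref{elliptic}.}
Let $E_i,E_j'$ be complex elliptic curves. The class $\sum[E_i]-\sum[E_j']$ is congruent modulo $L$ to a class killed by $L$ if and only if $A\times\prod E_i\cong A\times\prod E_j'$ for some abelian variety $A$. In the $\ZZ[L]$-span of elliptic curves, every class killed by a power of $L$ is killed by $L$.

\bigskip
{\bf Theorem \ref{points}.}
Let $S,T$ be zero-dimensional $k$-varieties. The class $[S]-[T]$ is congruent modulo $L$ to a class killed by $L$ if and only if $\ZZ[S(\bar k)]\oplus N\cong\ZZ[T(\bar k)]\oplus N$ for some Galois lattice $N$. In the $\ZZ[L]$-span of zero-dimensional varieties, every class killed by a power of $L$ is killed by $L$.

\bigskip
As a consequence, the annihilator of $L$ in $K_0(Var/\CC)$ is not countably generated. Two questions are left open. We do not know whether $L^2a=0$ implies $La=0$ for every class $a$, and we do not know whether Theorem \ref{main} holds over $\CC$.

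\medskip
Our starting point is an idea of Ganz, presented and developed by Becerra and Lupercio \cite[Section 2]{BL} in their construction of additive torsion. An isomorphism of permutation lattices $\ZZ[S]\cong\ZZ[T]$ identifies two tori, and so gives a relation in the Grothendieck ring. The relation in \cite{BL} is for the group $(\ZZ/p)^2\times(\ZZ/q)^2$. We treat all such isomorphisms for an arbitrary finite group simultaneously, and obtain
$$
\Big([S]-[T]\Big)\,L\,f(L)=0,\qquad f\in\ZZ[t],\quad f(0)=1.
$$
We apply this to Dress's idempotents \cite{Dress} and to dihedral groups acting on elliptic curves. A cancellation theorem for permutation lattices then shows that the relations obtained are the only possible ones.

\bigskip
{\bf Acknowledgements.}
The proofs of Propositions \ref{square} and \ref{torus} follow arguments of Ganz as given in \cite[Lemmas 2.1 and 2.2]{BL}; the classes of quasi-split tori were computed earlier by R\"okaeus \cite{Rokaeus}. Proposition \ref{cancel} is modeled on a theorem of Oliver \cite{Oliver} about projective modules and may be known to specialists. The idempotence of Severi--Brauer varieties modulo $L$ goes back to Koll\'ar's work on conics \cite{Kollar}. Integral Hodge structures and Galois lattices were used as obstructions to equalities in the Grothendieck ring in \cite{Efimov} and \cite{LSZ}.

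\section{The construction}

\subsection{Burnside rings.}
Let $G$ be a finite group and let $B(G)$ be the Grothendieck ring of finite $G$-sets. Each subgroup $H$ gives a ring homomorphism $m_H\colon B(G)\to\ZZ$, $[S]\mapsto|S^H|$, called the mark at $H$. A group is \emph{hypoelementary} if it has a normal subgroup of prime power order with cyclic quotient.

\begin{definition}
We denote by $I(G)$ the ideal of $B(G)$ formed by the differences $[S]-[T]$ for which $\ZZ[S]\cong\ZZ[T]$ as $G$-modules. We denote by $I_{loc}(G)$ the ideal formed by the differences for which $\ZZ_p[S]\cong\ZZ_p[T]$ for every prime $p$.
\end{definition}

We will use the following classical facts.

\begin{proposition}\label{facts}
Let $G$ be a finite group.
\begin{itemize}
\item An element of $B(G)$ is determined by its marks.
\item An element of $B(G)$ lies in $I_{loc}(G)$ if and only if its marks at all hypoelementary subgroups vanish.
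\item Let $\pi$ be a set of primes. Let $\mathcal F$ be a conjugation invariant set of subgroups such that $H\in\mathcal F\Leftrightarrow H'\in\mathcal F$ whenever $H$ is normal in $H'$ with index in $\pi$. Then there are $\theta\in B(G)$ and an integer $m\geq1$ with no prime factor in $\pi$ such that $m_H(\theta)=0$ for $H\in\mathcal F$ and $m_H(\theta)=m$ for $H\notin\mathcal F$.
\end{itemize}
\end{proposition}

\begin{proof}
These are theorems of Burnside, Conlon \cite{Conlon} and Dress \cite{Dress} respectively; see also \cite[\S\S80--81]{CR}. The third one describes the idempotents of $B(G)$ after the primes outside $\pi$ are inverted.
\end{proof}

\begin{proposition}\label{square}
We have $I_{loc}(G)^2\subseteq I(G)$.
\end{proposition}

\begin{proof}
Let $(S,T)$ and $(S',T')$ be pairs with locally isomorphic lattices. By the Chinese remainder theorem, there is a $G$-map $\phi\colon\ZZ[S]\to\ZZ[T]$ which is an isomorphism modulo each prime in a prescribed finite set. So we can choose an injective $\phi$ with cokernel of finite order $m$, and then an injective $\phi'\colon\ZZ[S']\to\ZZ[T']$ with cokernel of order $m'$ prime to $m$. The tensor product of these two-term complexes is
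$$
0\to\ZZ[S\times S']\to\ZZ[T\times S']\oplus\ZZ[S\times T']\to\ZZ[T\times T']\to0.
$$
Both $m$ and $m'$ act on it by equivariantly null-homotopic maps. Hence it is split exact, and $([S]-[T])([S']-[T'])\in I(G)$.
\end{proof}

\subsection{Cancellation for permutation lattices.}
This subsection is not needed for Theorem \ref{main}.

Fix a prime $p$. The center of $\QQ_pG$ is a product of fields $F_V$, indexed by the simple $\QQ_pG$-modules $V$. The reduced norm is an isomorphism $\nr\colon K_1(\QQ_pG)\to\prod F_V^*$. The classes of automorphisms that preserve a lattice form the subgroup $\UU(G)=\prod\OO_{F_V}^*$. Let $\UU_0(G)\subseteq\UU(G)$ consist of the classes of automorphisms of the modules $\ZZ_p[S]$. Both $\UU$ and $\UU_0$ are preserved by induction, restriction and inflation.

\begin{proposition}\label{norms}
We have $\UU_0(G)=\UU(G)$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. By Solomon's theorem \cite[Theorem 8.10]{Isaacs}, the trivial character equals $\sum a_H\Ind_H^G1$, where $a_H\in\ZZ$ and each $H$ has a cyclic normal subgroup of prime power index. Thus $x=\prod(\Ind_H^G\Res_H^Gx)^{a_H}$ for $x\in\UU(G)$. The groups $H$ are supersolvable, so we may assume that $G$ is. Then $G$ has an abelian normal subgroup $A$ which is its own centralizer.

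We fix $V$ and show that the factor $\OO_{F_V}^*$ lies in $\UU_0(G)$. If $V$ is not faithful, this follows by inflation. If $V|_A$ is not isotypic, then $V=\Ind_H^GW$, where $W$ is an isotypic component and $H\neq G$ is its stabilizer. In this case $\End_G(V)=\End_H(W)$, and the claim follows by induction from $H$.

\smallskip
In the remaining case the image of $\QQ_pA$ in $\End(V)$ is a field $E$. The group $A=\langle a\rangle$ is cyclic, say of order $n$, and the abelian group $\Delta=G/A$ acts faithfully on $E$. The image of $\ZZ_pG$ in $\End(V)$ is the crossed product
$$
\Lambda=\bigoplus_{\delta\in\Delta}\OO_Eu_\delta,
$$
where $u_\delta\in G$ lifts $\delta$. It is an order in a central simple algebra over $F=F_V=E^\Delta$.

Let $\Phi_n$ be the cyclotomic polynomial. Since $\OO_E$ is a $G$-invariant factor of $\ZZ_pA/(\Phi_n(a))$, the ring $\Lambda$ is a direct factor of $\ZZ_pG/(\Phi_n(a))$. For $\lambda\in\Lambda^*$, the unit $(\lambda,1)$ of this quotient lifts to a unit of the semilocal ring $\ZZ_pG$. The reduced norm of the lift is $\nr(\lambda)$ at $V$, and is $1$ at the other simple modules killed by $\Phi_n(a)$. The simple modules not killed by $\Phi_n(a)$ are not faithful, so their factors already lie in $\UU_0(G)$. It therefore suffices to prove that $\nr(\Lambda^*)=\OO_F^*$.

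\smallskip
The local reciprocity map identifies $\OO_F^*/N_{E/F}\OO_E^*$ with the inertia subgroup of $\Delta$, and $N_{E/F}\OO_E^*\subseteq\nr(\Lambda^*)$. Let $\Delta'$ be a subgroup of inertia, with fixed field $F'$ and crossed product $\Lambda'\subseteq\Lambda$. On $\Lambda'$ we have $\nr_\Lambda=N_{F'/F}\circ\nr_{\Lambda'}$, and reciprocity maps $N_{F'/F}\OO_{F'}^*$ onto $\Delta'$. So we may assume that $E/F$ is totally ramified and cyclic of prime power degree $m$. Let $u$ lift a generator of $\Delta$, so that $u^m=c\in\OO_F^*$.

If $p\nmid m$, then $\OO_F[u]$ is finite \'etale of degree $m$ over $\OO_F$. Its norm is the restriction of $\nr$ and is surjective on units. If $m$ is a power of $p$, let $\varpi$ be a uniformizer of $E$. For $z\in\OO_F^*$ and $j\geq1$, the elements $z$ and $1-z\varpi^ju$ are units of $\Lambda$, with
$$
\nr(z)=z^m,\qquad \nr(1-z\varpi^ju)=1-cz^mN_{E/F}(\varpi)^j.
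$$
Here $N_{E/F}(\varpi)$ is a uniformizer of $F$, and $z^m$ takes every nonzero value in the residue field. So $\nr(\Lambda^*)$ covers each graded piece of the unit filtration of $\OO_F^*$. Being compact, it equals $\OO_F^*$.
\end{proof}

\begin{proposition}\label{cancel}
If $\ZZ[S]\oplus N\cong\ZZ[T]\oplus N$ for some $\ZZ G$-lattice $N$, then $[S]-[T]\in I(G)$. If $G$ is dihedral, then $I(G)=I_{loc}(G)$.
\end{proposition}

\begin{proof}
Let $Z$ be the center of $\QQ G$, let $\widehat Z^*$ be its group of finite id\`eles, and let $\widehat\OO_Z^*$ be the subgroup of unit id\`eles. The reduced norm of any automorphism of a $\QQ G$-module lies in $Z^+=\nr(\QQ G^*)$.

Let $M,M'$ be locally isomorphic lattices. We identify $M_\QQ$ with $M'_\QQ$ and write $M'_p=g_pM_p$ for automorphisms $g_p$ of $M\otimes\QQ_p$. The class
$$
c(M,M')=(\nr g_p)_p\in\widehat Z^*/Z^+\widehat\OO_Z^*
$$
does not depend on these choices. It is trivial if $M\cong M'$, and it does not change when the same lattice is added to $M$ and $M'$. The theorem of Jacobinski and Fr\"ohlich \cite{Jacobinski,Frohlich} says that if $\ZZ G^2$ is a summand of $M$, then $M\cong M'$ if and only if $(\nr g_p)_p\in Z^+\prod_p\nr\Aut(M_p)$.

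There is a finite $G$-set $R$, containing two free orbits, such that $\nr\Aut(\ZZ_p[R])=\UU(G)$ for every $p$. Indeed, for $p\nmid|G|$ a free orbit suffices. For the other primes we use Proposition \ref{norms} and the fact that $\UU(G)$ is topologically finitely generated. Thus $c(\ZZ[S],\ZZ[T])=1$ implies $\ZZ[S\sqcup R]\cong\ZZ[T\sqcup R]$, and so $[S]-[T]\in I(G)$. This proves the first statement, since its hypothesis gives local isomorphism by the Krull--Schmidt theorem.

\smallskip
Let $G$ be dihedral. Its simple rational modules are of dimension one, or are $\QQ(\zeta)$ for a root of unity $\zeta\neq\pm1$. The endomorphism field of the latter is $F=\QQ(\zeta+\zeta^{-1})$. So $c(M,M')$ lies in the product of the class groups of these fields $F$. Its component at $F$ is the ratio of the Steinitz classes of the $\OO_F$-modules $\Hom_G(M,\ZZ[\zeta])$ and $\Hom_G(M',\ZZ[\zeta])$.

For $M=\ZZ[G/H]$ this module is $\ZZ[\zeta]^H$. It is zero if some rotation in $H$ acts nontrivially, and it has basis $1,\zeta$ if $H$ acts trivially. Otherwise $H$ acts through a reflection conjugate to $x\mapsto\bar x$ or to $x\mapsto\zeta\bar x$, whose invariants have basis $1$ or $1+\zeta$. The module is always free, so $c=1$ for locally isomorphic permutation lattices.
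\end{proof}

\subsection{Twisted tori.}
Let $G$ act freely on a quasi-projective $k$-variety $U$. We define an additive map
$$
\rho_U\colon B(G)[t]\to K_0(Var/k),\qquad [S]\,t^j\mapsto[(U\times S)/G]\,L^j.
$$

\begin{proposition}\label{torus}
For each finite $G$-set $S$ there is a polynomial $Q_S\in B(G)[t]$ such that, for all $H$ and $U$,
$$
m_H(Q_S)=\prod_{O\in H\backslash S}(t^{|O|}-1),\qquad \rho_U(Q_S)=[(U\times\GG_m^S)/G].
$$
\end{proposition}

\begin{proof}
We argue by induction on $|S|$, for all groups at once. Put
$$
Q_S=t^{|S|}-\sum_R\Ind_{G_R}^GQ_R,
$$
where $R$ runs over representatives of the orbits of proper subsets of $S$, and $G_R$ is the stabilizer of $R$. The variety $(U\times\AA^S)/G$ is a vector bundle over $U/G$, so its class is $\rho_U(t^{|S|})$. Its strata, according to the set of nonzero coordinates, are the varieties $(U\times\GG_m^R)/G_R$. This gives the second formula. The first follows because the sum of $\prod_{O\in H\backslash R}(t^{|O|}-1)$ over all $H$-stable subsets $R\subseteq S$ is $t^{|S|}$.
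\end{proof}

\begin{proposition}\label{zero}
For each finite group $G$ there is $f\in\ZZ[t]$ with $f(0)=1$ such that $L\,f(L)\,\rho_U(\theta)=0$ for all $U$ and all $\theta\in I(G)$.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the intersection of the kernels of all $\rho_U$. It is an ideal of $B(G)[t]$, since $\rho_U([R]D)=\rho_{U\times R}(D)$.

Put $Z_S=\sum_{n\geq0}[{\rm Sym}^nS]\,t^n$. Its mark at $H$ is $\prod_{O\in H\backslash S}(1-t^{|O|})^{-1}$. Comparing marks, we get $Q_SZ_S=u_S$, where $u_S=Q_S(0)$ has marks $(-1)^{|H\backslash S|}$. In particular $u_S^2=1$.

Let $\theta=[S]-[T]$ with $\ZZ[S]\cong\ZZ[T]$. Then $u_S=u_T$, because $|H\backslash S|$ is the rank of $\ZZ[S]^H$. Also $Z_S\equiv Z_T$ modulo $I(G)$, because $\ZZ[{\rm Sym}^nS]={\rm Sym}^n\ZZ[S]$. Finally $Q_T-Q_S\in\mathcal K$, because $\GG_m^S\cong\GG_m^T$ equivariantly. Hence $\mathcal K$ contains the polynomial
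$$
u_S(Q_T-Q_S)=Z_T^{-1}-Z_S^{-1}=\theta t+\theta_2t^2+\theta_3t^3+\cdots,\qquad\theta_j\in I(G).
$$
We apply this to each entry of a column $\Theta$ whose entries form a $\ZZ$-basis of $I(G)$. We get $t(1+tA)\Theta\equiv0$ modulo $\mathcal K$, for some square matrix $A$ over $\ZZ[t]$. Multiplication by the adjugate matrix shows that $f=\det(1+tA)$ has the required property.
\end{proof}

\begin{definition}
We denote by $J$ the ideal of all $a\in K_0(Var/k)$ such that $Lf(L)a=0$ for some $f\in\ZZ[t]$ with $f(0)=1$. Thus $\rho_U(I(G))\subseteq J$.
\end{definition}

\begin{proposition}\label{lift}
Let $a\in J$, and let $f$ be as in the definition.
\begin{itemize}
\item The class $b=f(L)a$ is killed by $L$ and is congruent to $a$ modulo $L$.
\item If $a$ is killed by a power of $L$, then $La=0$.
\item If $a^2\equiv a$ modulo $L$, then $b^2$ is an idempotent, is killed by $L$, and is congruent to $a$ modulo $L$.
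\end{itemize}
\end{proposition}

\begin{proof}
The first statement is clear. The second holds because $f$ and $t^n$ generate the unit ideal of $\ZZ[t]$. In the third, $b^2-b$ is divisible by $L$, so $b(b^2-b)=0$ and $b^4=b^2$.
\end{proof}

\subsection{Isogenous elliptic curves.}
In this subsection $k=\CC$.

\begin{proposition}\label{four}
Let $C_p,C_q$ be subgroups of an elliptic curve $E$, of distinct prime orders $p,q$, and let $C=C_p+C_q$. Then
$$
[E]-[E/C_p]-[E/C_q]+[E/C]\in J.
$$
\end{proposition}

\begin{proof}
The dihedral group $G=C\rtimes\{\pm1\}$ acts on $E$. Let $s,s'$ be reflections whose product generates $C$. For a subgroup $D\subseteq C$ put
$$
\beta_D=[G/D]-[G/\langle D,s\rangle]-[G/\langle D,s'\rangle],
$$
and let $\theta=\beta_0-\beta_{C_p}-\beta_{C_q}+\beta_C$.

Let $G$ act on a circle in the standard way. The three $G$-sets in $\beta_D$ are the edges and the two kinds of vertices of an equivariant subdivision of $S^1/D$. So $-m_H(\beta_D)$ is the Euler characteristic of $(S^1/D)^H$. It equals $2$ if $H\not\subseteq C$ and $H\cap C\subseteq D$, and $0$ otherwise. It follows that $m_H(\theta)=0$ for $H\neq G$. The group $G$ is not hypoelementary, since its cyclic quotients have order at most two. Thus $\theta\in I(G)$ by Propositions \ref{facts} and \ref{cancel}.

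Write $\theta=\sum n_H[G/H]$. Let $U\subset E$ be the locus where the action is free, and let $R$ be its finite complement. The number $|R/H|$ is the rank of $\Hom_G(\ZZ[G/H],\ZZ[R])$, so $\sum n_H|R/H|=0$. Therefore $\sum n_H[E/H]=\rho_U(\theta)\in J$. For $H\not\subseteq C$ the curve $E/H$ is $\PP^1$, and these terms cancel.
\end{proof}

\begin{proposition}\label{products}
If $A\times\prod E_i\cong A\times\prod E_j'$ for elliptic curves $E_i,E_j'$ and an abelian variety $A$, then $\sum[E_i]-\sum[E_j']\in J$.
\end{proposition}

\begin{proof}
By passing to isotypic abelian subvarieties, we may assume that all the curves are isogenous to one curve $E$ and that $A$ is isogenous to $E^m$. The two sides then contain the same number $r$ of curves.

Put $V=H_1(E,\QQ)$ and $K=\End(E)\otimes\QQ$. Let $\OO$ be the ring of integers of $K$, and fix an $\OO$-stable lattice $\Lambda^0\subset V$. A subscript $p$ will denote completion. For a lattice $\Lambda\subset V$, let $\{\Lambda\}$ be the class modulo $J$ of the corresponding curve. For a lattice $M\subset V_p$ put $d_p(M)=\{\Lambda\}-\{\Lambda^0\}$, where $\Lambda$ equals $M$ at $p$ and equals $\Lambda^0$ at all other primes.

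Any two lattices in $V_p$ are joined by a chain of inclusions of index $p$. So by Proposition \ref{four}, the effect on $\{\Lambda\}$ of changing $\Lambda_p$ does not depend on the other components of $\Lambda$. Hence
\begin{equation}\label{sum}
\{\Lambda\}=\{\Lambda^0\}+\sum_pd_p(\Lambda_p).
\end{equation}
For $\lambda\in K_p^*$ put $c_p(\lambda)=d_p(\lambda\Lambda_p^0)$. For $\lambda\in K^*$ we have $\{\lambda\Lambda\}=\{\Lambda\}$. We apply this to $\Lambda^0$ and to the lattice that defines $d_p(M)$, and get from \eqref{sum}
\begin{equation}\label{shift}
\sum_pc_p(\lambda)=0,\qquad d_p(\lambda M)=d_p(M)+c_p(\lambda).
\end{equation}
Since $K^*$ is dense in $K_p^*$, the second equality holds for all $\lambda\in K_p^*$. So $c_p$ is a homomorphism, and it vanishes on $\OO_p^*$.

\smallskip
Let $\Lambda_i,\Lambda_i'\subset V$ and $N\subset V^m$ be lattices for $E_i,E_i'$ and $A$. The given isomorphism is a matrix $g\in GL(r+m,K)$ that maps $\bigoplus\Lambda_i\oplus N$ onto $\bigoplus\Lambda_i'\oplus N$.

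Fix $p$. The completed lattices are modules over a sufficiently small order in $\End_{K_p}(V_p)$, and their module maps are those given by matrices over $K_p$. By the Krull--Schmidt theorem we may cancel $N_p$. The endomorphism ring of a lattice in $V_p$ is an order in $K_p$. It is local, and the lattice is indecomposable, unless $K_p\cong\QQ_p^2$ and the order is maximal. In that case the lattice is a $K_p^*$-multiple of $\Lambda_p^0$. Applying Krull--Schmidt again, we find a permutation $\sigma_p$ and elements $\lambda_{i,p}\in K_p^*$, equal to $1$ for almost all $p$, with $\Lambda'_{\sigma_p(i),p}=\lambda_{i,p}\Lambda_{i,p}$.

Let $h_p$ be the corresponding monomial matrix, extended by the identity on $N_p$. Its determinant is $\pm x_p$, where $x_p=\prod_i\lambda_{i,p}$. Since $g^{-1}h_p$ preserves a lattice, $x_p/\det g\in\OO_p^*$. Now \eqref{sum} and \eqref{shift} give
$$
\sum_i\{\Lambda_i'\}-\sum_i\{\Lambda_i\}=\sum_pc_p(x_p)=\sum_pc_p(\det g)=0,
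$$
as required.
\end{proof}

\subsection{Main theorems.}
By the theorem of Larsen and Lunts \cite{LL}, valid over any field of characteristic zero \cite{Kollar,GSh}, the group $K_0(Var/k)/(L)$ is free on the stable birational classes of connected smooth projective varieties. The field of constants of such a variety is a stable birational invariant. So is the existence of a $k$-point, by the Lang--Nishimura lemma. We get a ring homomorphism
$$
\nu\colon K_0(Var/k)/(L)\to\ZZ
$$
which sends a connected smooth projective variety to $1$ if it has a $k$-point, and to $0$ otherwise.

\begin{theorem}\label{main}
Suppose that $k$ satisfies one of the following conditions.
\begin{itemize}
\item[(a)] The group $\Gal(\bar k/k)$ is not prosolvable.
\item[(b)] There are distinct primes $p_1,p_2,p_3$ and finite extensions $k_i$ of $k(\sqrt{-1})$ such that ${\rm Br}(k_i)$ has an element of order $p_i$.
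\end{itemize}
Then $L\varepsilon=0$ for some nonzero idempotent $\varepsilon\in K_0(Var/k)$. If $k$ is Hilbertian, then a class is divisible by $L$ if and only if it is killed by all such idempotents.
\end{theorem}

\begin{proof}
By Proposition \ref{lift}, it suffices to find a class in $J$ which is a nonzero idempotent modulo $L$. For a finite Galois extension $K/k$ with group $G$ we write $\rho=\rho_{\Spec K}$. This is a ring homomorphism, and $\nu\circ\rho=m_G$ on $B(G)$.

In case (a), choose $K$ with $G$ not solvable. We apply Proposition \ref{facts} to the set $\pi$ of all primes and the set $\mathcal F$ of solvable subgroups. It gives an idempotent $e_G\in I_{loc}(G)$ with $m_G(e_G)=1$. By Proposition \ref{square}, $e_G=e_G^2\in I(G)$. So $\rho(e_G)$ is an idempotent in $J$ on which $\nu$ equals $1$.

\smallskip
In case (b), let $X_i$ be the Weil restriction to $k$ of a Severi--Brauer variety whose class $\alpha_i\in{\rm Br}(k_i)$ has order $p_i$. For a field $F\supseteq k$, the variety $X_i$ has an $F$-point exactly when $\alpha_i$ vanishes over $k_i\otimes_kF$, and then $X_i$ is $F$-rational. Taking $F=k$ and $F=k(X_i)$, we see that $\nu([X_i])=0$ and $[X_i]^2\equiv[X_i]$ modulo $L$. Thus
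$$
e=(1-[X_1])(1-[X_2])(1-[X_3])
$$
is a nonzero idempotent modulo $L$.

Every $\gamma\in\Gal(\bar k/k)$ fixes a point of $X_i(\bar k)$. Indeed, each factor of $k_i\otimes_k\bar k^\gamma$ contains $\sqrt{-1}$, so its absolute Galois group is procyclic and torsion-free, and its Brauer group vanishes. The stabilizers of the points of $X_i(\bar k)$ are open, so finitely many of them cover $\Gal(\bar k/k)$. Choose $K$ so that these points are defined over $K$ for $i=1,2,3$. Let $\mathcal F_i$ be the set of subgroups $H\subseteq G$ with $X_i(K^H)\neq\emptyset$. It is closed under conjugation and under passage to subgroups, and it contains all cyclic subgroups. By corestriction, a group lies in $\mathcal F_i$ as soon as a subgroup of index prime to $p_i$ does. So $\mathcal F_i$ contains every subgroup whose Sylow $p_i$-subgroups are cyclic.

Proposition \ref{facts} gives $\theta_i\in B(G)$ and a power $n_i$ of $p_i$ such that $\theta_i$ has mark $0$ on $\mathcal F_i$ and mark $n_i$ elsewhere. A hypoelementary group has noncyclic Sylow subgroups for at most one prime. Hence $\theta_i\theta_j\in I_{loc}(G)$ and $(\theta_i\theta_j)^2\in I(G)$ for $i\neq j$.

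The marks of $n_i-\theta_i$ vanish outside $\mathcal F_i$. By considering the maximal subgroups that occur in it, we see that it is a combination of the $[G/H]$ with $H\in\mathcal F_i$. For such $H$ the variety $X_i$ is $K^H$-rational, so $[\Spec K^H]\,e\equiv0$. Therefore $\rho(\theta_i)e\equiv n_ie$ modulo $L$. Choose integers $c_{ij}$ with $\sum_{i<j}c_{ij}(n_in_j)^2=1$. Then the class
$$
\sum_{i<j}c_{ij}\,\rho\big((\theta_i\theta_j)^2\big)\,e
$$
lies in $J$ and is congruent to $e$ modulo $L$.

\smallskip
Finally, let $k$ be Hilbertian and let $b\equiv\sum b_j[Y_j]$ be nonzero modulo $L$, where the $Y_j$ are connected, smooth and projective. Let $k'/k$ be a finite Galois extension into which their fields of constants embed. There is an $S_5$-extension $K/k$ with $K\cap k'=k$, see \cite[Section 16.2]{FJ}. The class $\rho(e_G)$ equals $1$ plus a combination of the $[\Spec K^H]$ with $H\neq G$. The field of constants of any component of $Y_j\times\Spec K^H$ contains $K^H$, so it does not embed into $k'$. These components cannot cancel any $[Y_l]$, and so $\rho(e_G)b$ is nonzero modulo $L$. Thus $\varepsilon b\neq0$ for the idempotent $\varepsilon$ attached to $K$. The converse is clear.
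\end{proof}

We prove the remaining two theorems together. A Galois lattice means a free abelian group of finite rank on which $\Gal(\bar k/k)$ acts through a finite quotient.

\begin{theorem}\label{elliptic}
Let $\mathcal M\subset K_0(Var/\CC)$ be the $\ZZ[L]$-span of the classes of elliptic curves. Every element of $\mathcal M$ killed by a power of $L$ is killed by $L$. For elliptic curves $E_i,E_j'$ and $\beta=\sum[E_i]-\sum[E_j']$, the following are equivalent.
\begin{itemize}
\item[(i)] Modulo $L$, the class $\beta$ is congruent to an element of the Grothendieck ring killed by a power of $L$.
\item[(ii)] Modulo $L$, the class $\beta$ is congruent to a unique element of $\mathcal M$ killed by $L$.
\item[(iii)] There is an abelian variety $A$ with $A\times\prod E_i\cong A\times\prod E_j'$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{points}
Let $k$ be any field of characteristic zero, and let $\mathcal M\subset K_0(Var/k)$ be the $\ZZ[L]$-span of the classes of zero-dimensional varieties. Every element of $\mathcal M$ killed by a power of $L$ is killed by $L$. For zero-dimensional $S,T$ and $\beta=[S]-[T]$, each of the conditions {\rm(i)} and {\rm(ii)} above is equivalent to the following.
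\begin{itemize}
\item[(iii)] There is a Galois lattice $N$ with $\ZZ[S(\bar k)]\oplus N\cong\ZZ[T(\bar k)]\oplus N$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{elliptic} and \ref{points}]
Let $X$ be smooth and projective. In the first case, let $h^i(X)$ be $H^{2i+1}(X,\ZZ)(i)$ modulo torsion, a polarizable integral Hodge structure of weight one. In the second, let $h^i(X)$ be the Galois lattice of codimension $i$ cycles on $X_{\bar k}$ modulo numerical equivalence. We take their classes in the Grothendieck groups whose only relations come from direct sums.

By Bittner's theorem \cite{Bittner}, the group $K_0(Var/k)$ is presented by smooth projective varieties, with the relations $[\emptyset]=0$ and $[\tilde X]-[D]=[X]-[Y]$ for the blowup $\tilde X$ of a smooth $Y\subset X$ with exceptional divisor $D$. The blowup and projective bundle formulas are integral direct sum decompositions. So the $h^i$ extend to additive maps on $K_0(Var/k)$, with
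$$
h^i(La)=h^{i-1}(a),\qquad h^i=0\ \text{ for }i<0.
$$
In particular, all $h^i$ vanish on a class killed by a power of $L$.

Let $P$ be the group of all classes $\beta$ as in the statement. The maps $h^i$ with $i>0$ vanish on $P$, and $P\cap(L)=0$ by the theorem of Larsen and Lunts.

We claim that $h^0(\beta)=0$ implies (iii). For lattices this is immediate. For Hodge structures it gives $\bigoplus H^1(E_i)\oplus N\cong\bigoplus H^1(E_j')\oplus N$ for some $N$. Passing to the largest substructures of type $\{(1,0),(0,1)\}$ replaces $N$ by $H^1(A)$ for an abelian variety $A$, and gives (iii).

In turn, (iii) implies $\beta\in J$. In the first case this is Proposition \ref{products}. In the second, we choose a finite Galois extension $K$ that splits $S$, $T$ and $N$, and apply Propositions \ref{cancel} and \ref{zero} with $U=\Spec K$.

\smallskip
Now let $a=\sum L^j\beta_j$, with $\beta_j\in P$, be killed by a power of $L$. Then $h^0(\beta_j)=h^j(a)=0$ for all $j$. So $a\in J$, and $La=0$ by Proposition \ref{lift}.

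Condition (i) implies $h^0(\beta)=0$, and hence (iii). If (iii) holds, then Proposition \ref{lift} gives an element as in (ii). The difference of two such elements lies in $\mathcal M\cap(L)=L\mathcal M$. So it equals $Lb$ with $b\in\mathcal M$ and $L^2b=0$, and it vanishes by the previous paragraph. Clearly (ii) implies (i).
\end{proof}

\begin{remark}
Two curves can suffice. Let $\Lambda=\ZZ+3i\ZZ$ and $\Lambda'=3\ZZ+(1+i)\ZZ$. Both lattices generate $\ZZ[i]$ as an ideal, and no unit maps one onto the other. So $E=\CC/\Lambda$ and $E'=\CC/\Lambda'$ are not isomorphic. The matrix $\left(\begin{smallmatrix}1+i&3\\1&1-i\end{smallmatrix}\right)$ maps $\Lambda\oplus\ZZ[i]$ onto $\Lambda'\oplus\ZZ[i]$, a failure of cancellation of the kind found by Shioda \cite{Shioda}. Hence $([E]-[E'])f(L)$ is a nonzero class killed by $L$, for a suitable $f$ with $f(0)=1$.
\end{remark}

\begin{corollary}
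Neither the annihilator of $L$ in $K_0(Var/\CC)$ nor the kernel of the localization at $L$ is a countably generated ideal.
\end{corollary}

\begin{proof}
Take countably many classes killed by powers of $L$, and write them in terms of connected smooth projective varieties. In each of them the coefficients sum to zero, as the virtual Poincar\'e polynomial shows. Choose an elliptic curve $E$ without complex multiplication which is not an isogeny factor of any of the Albanese varieties that occur.

Send a connected smooth projective variety to the largest abelian subvariety of its Albanese variety that is isogenous to a power of $E$. This defines a ring homomorphism from $K_0(Var/\CC)/(L)$ to the monoid ring of isomorphism classes of abelian varieties, and it kills the given classes. It does not kill the class of Proposition \ref{four}, because $E$ is not isomorphic to any of the other three curves. That class is congruent modulo $L$ to a class killed by $L$, which therefore lies outside the ideal generated by the given ones.
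\end{proof}

\begin{remark}
Condition (a) of Theorem \ref{main} is necessary if $\varepsilon$ is to lie in the subring $\mathcal M$ of Theorem \ref{points}. Indeed, such an $\varepsilon$ reduces modulo $L$ to an idempotent other than $0$ and $1$ in some $B(G)$, and by \cite{Dress} this forces $G$ to be nonsolvable. Over $\CC$, an analog of Theorem \ref{main} would require a nontrivial idempotent in the ring of stable birational classes, and we know of none.
\end{remark}

\end{document}
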